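\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On the generalized Calabi-Yau equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} {\small We give a short proof of the theorem
of Delano\"e and Wang--Zhu that Gromov's generalized Calabi-Yau
equation on a closed almost K\"ahler manifold is solvable for all
normalized volume forms only in the K\"ahler case. It rests on one
identity of linear algebra and one explicit oscillating function.}
\end{quote}

\section{Introduction}

Yau's solution \cite{Ya} of the Calabi conjecture \cite{Ca} says the
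following. On a closed connected K\"ahler manifold $(M,\omega)$ of real
dimension $2n$, each smooth function $f>0$ with
$\int_Mf\omega^n=\int_M\omega^n$ admits a smooth real function $v$ such
that
\begin{equation}\label{yau}
(\omega+\sqrt{-1}\partial\bar\partial v)^n=f\omega^n,\qquad
\omega+\sqrt{-1}\partial\bar\partial v>0.
\end{equation}
Gromov asked whether an analogue holds for non-integrable almost
complex structures (see \cite{De}).

To state the question, let $(M,g,J,\omega)$ be a closed almost K\"ahler
manifold of real dimension $2n$. Thus $\omega$ is a symplectic form, $J$
is an almost complex structure, and $g(X,Y)=\omega(X,JY)$ is a
Riemannian metric. As usual, $M$ is connected and oriented by
$\omega^n$. A $2$-form $\Omega$ \emph{tames} $J$ if $\Omega(X,JX)>0$
whenever $X\neq0$. For a $1$-form $\xi$ we write $J\xi=\xi\circ J$, and
for a real function $\phi$ we define $\omega(\phi)$ and $F(\phi)$ by
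\[
\omega(\phi)=\omega+dJd\phi,\qquad F(\phi)\,\omega^n=\omega(\phi)^n.
\]
With $f$ as above, the generalized Calabi-Yau equation is
\begin{equation}\label{gcy}
F(\phi)=f,\qquad \omega(\phi)\ \text{tames}\ J.
\end{equation}
We keep the notation of \cite{De,WaZh}.

\begin{defi}
The following sets carry the $C^\infty$ topology:
\begin{align*}
A&=\Big\{\phi\in C^\infty(M;\mathbb R):\int_M\phi\,\omega^n=0\Big\},
&A_+&=\{\phi\in A:\omega(\phi)\ \text{tames}\ J\},\\
B&=1+A,
&B_+&=\{f\in B:f>0\}.
\end{align*}
\end{defi}

The set $A_+$ is convex, open in $A$, and contains $0$. We denote its
closure and boundary in $A$ by $\overline{A_+}$ and $\partial A_+$.
Stokes' theorem and Lemma \ref{wedge} below give $F(A_+)\subset B_+$,
and Gromov's question is whether equality holds. The answer is due to
Delano\"e \cite{De} for $n=2$ and to Wang and Zhu \cite{WaZh} in
general. The first assertion below is Delano\"e's in every dimension.

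\begin{theo}\label{main}
Let $(M,g,J,\omega)$ be a closed almost K\"ahler manifold of real
dimension $2n$. Then $F(A_+)$ is open in $B_+$, and $F:A_+\to F(A_+)$ is
a diffeomorphism. Furthermore, $F(A_+)=B_+$ if and only if $J$ is
integrable.
\end{theo}

Our purpose is to give a simpler proof. As in \cite{De,WaZh},
non-existence comes from a function $\phi_0\in\partial A_+$ with
$F(\phi_0)>0$, and the difficulty is to construct it. Wang and Zhu
start from a potential $\phi\in A_+$ for which $\omega(\phi)$ is not of
type $(1,1)$, and push two eigenvalues of its $(1,1)$-part towards zero.
They use cut-off functions at two scales on a polydisk, estimates in a
unitary frame, and Delano\"e's decomposition of $F$ into $[n/2]+1$
non-negative terms.

We start from the same kind of potential, but change $\omega(\phi)$, up
to a small error, by a multiple of a single form $du\wedge Jdu$. This
form has square zero, so the volume form changes \emph{linearly} in
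every dimension. The Cauchy--Schwarz inequality fails for the
non-symmetric bilinear form $\omega(\phi)(\cdot,J\cdot)$, and this lets
us lose taming before the volume form vanishes. No connection, frame,
cut-off estimate or decomposition of $F$ is needed.

\begin{rem}
{\rm 1)} Besides the strategy just described, we borrow two classical
ideas. The integration by parts in Lemma \ref{unique} is Calabi's
uniqueness argument \cite{Ca}. Producing a rank one change by a fast
oscillation goes back to Nash \cite{Na} and Kuiper \cite{Ku}; see
\cite{LePa} for its use with the real Monge-Amp\`ere equation.

{\rm 2)} Chu, Tosatti and Weinkove \cite{ChToWe} showed that existence
is restored, up to a constant factor in $f$, if $\omega(\phi)$ is
replaced by its $(1,1)$-part. We do not use this. The results we quote
are Yau's theorem, the Newlander--Nirenberg theorem and standard
elliptic theory.
\end{rem}

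Section \ref{local} proves the basic identity and deduces uniqueness and
local invertibility from it. Section \ref{global} constructs $\phi_0$
and completes the proof of Theorem \ref{main}.

\section{Local theory of the equation}\label{local}

A $2$-form $\Omega$ which tames $J$ is non-degenerate. For a covector
$\xi$ we may therefore set
\[
Q_\Omega(\xi)=\Omega(X,JX),\qquad\text{where}\quad
\iota_X\Omega=\Omega(X,\cdot)=\xi.
\]
This is a positive definite quadratic form on each cotangent space.

\begin{lem}\label{wedge}
Suppose that $\Omega$ tames $J$. Then $\Omega^n$ is a positive multiple
of $\omega^n$, and every covector $\xi$ satisfies
\begin{equation}\label{key}
n\,\xi\wedge J\xi\wedge\Omega^{n-1}=-Q_\Omega(\xi)\,\Omega^n.
\end{equation}
\end{lem}

\begin{proof}
All forms on the segment from $\omega$ to $\Omega$ tame $J$, so their
top powers never vanish. This proves the first claim. For the second,
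let $\iota_X\Omega=\xi$. The form $J\xi\wedge\Omega^n$ has degree
$2n+1$, hence
\[
0=\iota_X(J\xi\wedge\Omega^n)
=\xi(JX)\,\Omega^n-n\,J\xi\wedge\xi\wedge\Omega^{n-1}.
\]
Since $\xi(JX)=Q_\Omega(\xi)$, this is \eqref{key}.
\end{proof}

If $\Omega$ is also closed, then Stokes' theorem and \eqref{key} give,
for $u\in C^2(M;\mathbb R)$,
\begin{equation}\label{parts}
n\int_Mu\,dJdu\wedge\Omega^{n-1}=\int_MQ_\Omega(du)\,\Omega^n.
\end{equation}
The right-hand side is positive unless $u$ is constant.

\begin{lem}\label{unique}
Suppose that $\phi_0\in\overline{A_+}$, $\phi_1\in A_+$ and
$F(\phi_0)=F(\phi_1)$. Then $\phi_0=\phi_1$.
\end{lem}

\begin{proof}
Put $u=\phi_1-\phi_0$ and
$\Omega_t=(1-t)\omega(\phi_0)+t\omega(\phi_1)$. Since
$\omega(\phi_0)(X,JX)\geq0$ for all $X$, the closed form $\Omega_t$
tames $J$ for $0<t\leq1$. We have
$\frac{d}{dt}\Omega_t^n=n\,dJdu\wedge\Omega_t^{n-1}$, so \eqref{parts}
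yields
\[
0=\int_Mu\,(\Omega_1^n-\Omega_0^n)
=\int_0^1\Big(\int_MQ_{\Omega_t}(du)\,\Omega_t^n\Big)dt.
\]
Thus $u$ is constant. Its mean is zero, so $u=0$.
\end{proof}

The next proposition is the usual application of the inverse function
theorem; the non-existence proof does not depend on it. Fix
$0<\alpha<1$. We use two standard facts of Schauder theory (see
\cite[Chapter 6 and Lemma 17.16]{GiTr} for the estimates and the
regularity statement).
\begin{itemize}
\item[(a)] A real scalar linear elliptic operator of second order with
smooth coefficients on $M$ is Fredholm from $C^{m+2,\alpha}$ to
$C^{m,\alpha}$. Its index is zero, because a segment of such operators
joins it to plus or minus the Laplacian.
\item[(b)] A $C^{3,\alpha}$ solution of a smooth nonlinear scalar
equation of second order is smooth if the linearization at that
solution is elliptic.
\end{itemize}

\begin{prop}\label{diffeo}
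The set $F(A_+)$ is open in $B_+$, and $F:A_+\to F(A_+)$ is a
diffeomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{unique}, $F$ is injective on $A_+$. For $m\geq1$, let
$A^m$ be the Banach space of $C^{m,\alpha}$ functions of mean zero. The
map $F:A^{m+2}\to1+A^m$ is a continuous polynomial, hence smooth. Its
derivative $L$ at $\phi$ is given by
\[
(Lu)\,\omega^n=n\,dJdu\wedge\omega(\phi)^{n-1}.
\]
If $\omega(\phi)$ tames $J$, then by \eqref{key} the second order
coefficients of $L$ form the negative definite quadratic form
$-F(\phi)Q_{\omega(\phi)}$. So $L$ is elliptic.

Let $\phi\in A_+$. By \eqref{parts}, the kernel of $L$ in
$C^{m+2,\alpha}$ consists of the constants. By (a), its range has
codimension one in $C^{m,\alpha}$. The range lies in $A^m$, so it equals
$A^m$, and $L:A^{m+2}\to A^m$ is an isomorphism. The inverse function
theorem gives a smooth local inverse $G_m$ of $F$ on a neighborhood
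$W_m$ of $F(\phi)$ in $1+A^m$, with $G_m(F(\phi))=\phi$. Shrink $W_m$ so
that $\omega(G_m(f))$ tames $J$ for all $f\in W_m$.

If $f\in W_m\cap B$, then $G_m(f)$ is smooth by (b), and so lies in
$A_+$. Hence $F(A_+)$ contains the neighborhood $W_m\cap B$ of
$F(\phi)$, and by injectivity $(F|_{A_+})^{-1}=G_m$ there. Thus $F(A_+)$
is open, and the inverse is smooth as a map into $A^{m+2}$ for every
$m$, that is, as a map into $A$.
\end{proof}

\section{Global theory of the equation}\label{global}

By the Newlander--Nirenberg theorem \cite{NeNi}, $J$ is integrable if
and only if its Nijenhuis tensor
\[
N(Y,Z)=[JY,JZ]-J[Y,JZ]-J[JY,Z]-[Y,Z]
\]
vanishes. The formula for the exterior derivative of a $1$-form gives
\[
(dJd\phi)(Y,JZ)=-YZ\phi-(JZ)(JY)\phi-d\phi(J[Y,JZ]).
\]
Exchange $Y$ and $Z$ and subtract. Since $g$ is symmetric, we obtain the
well-known identity
\begin{equation}\label{nij}
\omega(\phi)(Y,JZ)-\omega(\phi)(Z,JY)=d\phi(N(Y,Z)).
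\end{equation}
We first work in a single tangent space.

\begin{lem}\label{point}
Suppose that $J$ is not integrable. There are $\phi\in A_+$, $p\in M$
and $\xi\in T_p^*M$ such that, with $\Omega=\omega(\phi)$,\\
{\rm (1)} $Q_\Omega(\xi)<1$;\\
{\rm (2)} $\Omega_p+\xi\wedge J\xi$ does not tame $J$.
\end{lem}

\begin{proof}
Choose $p\in M$ and $Y,Z\in T_pM$ with $N(Y,Z)\neq0$, and then
$\phi\in A$ with $d\phi(N(Y,Z))\neq0$. After multiplication by a small
positive constant, $\phi$ lies in $A_+$. The bilinear form
$b=\Omega_p(\cdot,J\cdot)$ is then positive definite, and
$b(Y,Z)\neq b(Z,Y)$ by \eqref{nij}. This inequality survives rescaling
$Y$ and adding a multiple of $Y$ to $Z$. So we may assume that
\[
b(Y,Y)=1,\qquad b(Z,Y)=0,\qquad b(Y,Z)\neq0.
\]
Let $X=Y+tZ$ and $\xi=\iota_X\Omega_p$. For small $t$ of sign opposite
to $b(Y,Z)$,
\[
Q_\Omega(\xi)=b(X,X)=1+t\,b(Y,Z)+t^2b(Z,Z)<1.
\]
On the other hand $\xi(JY)=b(X,Y)=1$, and therefore
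\[
(\Omega_p+\xi\wedge J\xi)(Y,JY)=1-\xi(Y)^2-\xi(JY)^2\leq0.\qedhere
\]
\end{proof}

An oscillating function now realizes this perturbation on $M$.

\begin{prop}\label{boundary}
Suppose that $J$ is not integrable. Then some $\phi_0\in\partial A_+$
satisfies $F(\phi_0)>0$ on $M$.
\end{prop}

\begin{proof}
Take $\phi$, $\Omega$, $p$ and $\xi$ from Lemma \ref{point}, and any
$u\in C^\infty(M;\mathbb R)$ with $u(p)=0$ and $du_p=\xi$. The smooth
function $q=Q_\Omega(du)$ is non-negative, and $q(p)<1$. Hence
$\chi=1/(q+1-q(p))$ is smooth, and
\[
\chi(p)=1,\qquad 0\leq\chi q<1\quad\text{on }M.
\]
For $k\geq1$ define
\[
\psi_k=\chi\,\frac{1-\cos ku}{k^2}-c_k,
\]
where the constant $c_k$ is chosen so that $\psi_k\in A$. By the Leibniz
rule,
\begin{equation}\label{osc}
\begin{split}
dJd\psi_k={}&\chi\cos(ku)\,du\wedge Jdu+\frac{1-\cos ku}{k^2}\,dJd\chi\\
&+\frac{\sin ku}{k}\big(\chi\,dJdu+d\chi\wedge Jdu+du\wedge Jd\chi\big).
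\end{split}
\end{equation}
The last two terms are $O(1/k)$ on $M$, and the first has square zero.
So \eqref{key} gives
\[
\omega(\phi+s\psi_k)^n=\big(1-s\chi q\cos(ku)+O(1/k)\big)\,\Omega^n,
\]
uniformly on $M$ and for $s\in[0,1]$. Since $\max_M\chi q<1$, we can fix
$k$ so large that $F(\phi+s\psi_k)>0$ on $M$ for all $s\in[0,1]$.

At $p$, formula \eqref{osc} reduces to $dJd\psi_k=\xi\wedge J\xi$. By
Lemma \ref{point}(2), $\phi+\psi_k\notin A_+$. As $\phi\in A_+$, the
segment $\{\phi+s\psi_k:0\leq s\leq1\}$ meets $\partial A_+$, and we
take $\phi_0$ in the intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{diffeo}.

If $J$ is integrable, then $M$ is K\"ahler and
$dJd\phi=-2\sqrt{-1}\partial\bar\partial\phi$. Given $f\in B_+$, let $v$
be Yau's solution of \eqref{yau}. Then $-v/2$, normalized to have mean
zero, solves \eqref{gcy}. Hence $F(A_+)=B_+$.

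If $J$ is not integrable, take $\phi_0$ from Proposition \ref{boundary},
so that $F(\phi_0)\in B_+$. If $F(\phi_0)=F(\phi_1)$ for some
$\phi_1\in A_+$, then $\phi_0=\phi_1$ by Lemma \ref{unique}. This is
impossible, because the open set $A_+$ is disjoint from its boundary.
Therefore $F(\phi_0)\in B_+\setminus F(A_+)$.
\end{proof}

\begin{rem}
The argument also applies when the symplectic form $\omega$ only tames
$J$. Section \ref{local} and the proof of Proposition \ref{boundary} do
not use compatibility. If $\omega(\cdot,J\cdot)$ is not symmetric at
some point, the proof of Lemma \ref{point} works there with $\phi=0$,
whether or not $J$ is integrable. So for a taming symplectic form
$\omega$, we have $F(A_+)=B_+$ if and only if $(M,J,\omega)$ is
K\"ahler.
\end{rem}

\end{document}
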